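\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}~}
\newcommand{\proofof}[1]{\medskip\noindent{\it Proof of #1.}~}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Projective structures on a complex manifold\\
and the Hilbert scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A {\it projective structure} on a complex manifold $X$ of dimension $n$ is a maximal holomorphic atlas whose transition maps are locally given by elements of ${\rm PGL}(n+1,\C)$. Its infinitesimal counterpart is a holomorphic {\it projective connection}. The two notions agree for $n=1$. For $n\geq 2$ the projective structures are the flat projective connections \cite{Gu}, \cite{KO}.

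For a compact Riemann surface, Biswas and Raina (\cite{BR1}, Theorem 3.2) identified the projective structures with the suitably normalised trivialisations of $K_{X\times X}(2\Delta)$ on $3\Delta$, where $\Delta$ is the diagonal. They also showed that this line bundle is trivial on a Zariski neighborhood of $\Delta$. Their description was developed for differential operators and opers in \cite{BR2}, \cite{BB}, and it is used to construct canonical projective structures in \cite{BCFP}, \cite{BCFG}. All this work concerns curves. In higher dimension the diagonal is not a divisor, and projective connections are described by cocycles, Atiyah classes or Cartan connections \cite{Gu}, \cite{KO}, \cite{MM}. We know of no earlier description of them by trivialisations of a line bundle.

We extend the theorem of Biswas and Raina to every dimension. The product $X\times X$ is replaced by the Hilbert scheme of $n+1$ points of $X$, and the diagonal by the locus $\Delta\cong X$ of squares of maximal ideals. The Hilbert scheme carries a natural line bundle $L$, canonically trivial on $\Delta$. The main theorem [Theorem 3.2] says that {\it the projective connections on any complex manifold are the extensions of this trivialisation to the first infinitesimal neighborhood of $\Delta$}.

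Flatness is a nonlinear condition, and we treat it with a root of $L^{-1}$ on $X^{n+1}$. Projective structures correspond bijectively to the normalised alternating kernels, on a finite neighborhood of the small diagonal, that satisfy the Pl\"ucker relation. We find the least order of neighborhood for which this is true [Theorem 4.2].

In Section 5 the trivialisation attached to a projective connection, flat or not, is extended canonically to an analytic neighborhood of $\Delta$ [Theorem 5.1]. Triviality on a Zariski neighborhood is more restrictive. Among projective manifolds it holds exactly for projective spaces, abelian varieties, and ball quotients with locally injective Albanese map [Theorem 5.2].

Section 6 gives a form of the main theorem for smooth schemes of relative dimension $n\geq 2$ over any base, with no condition on the characteristic.

\section{The line bundle $L$ on the Hilbert scheme}

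Let $X$ be a connected complex manifold of dimension $n\geq 1$, not necessarily compact. Let $\cH$ be the Hilbert scheme (Douady space) of subspaces of $X$ of length $n+1$, with its natural, possibly nonreduced, structure. Let $\cZ\subset X\times\cH$ be the universal family and $\pi:\cZ\to\cH$ the projection. The algebra $\cA=\pi_*\cO_{\cZ}$ is locally free of rank $n+1$. We write $\tr$ and $\Nm$ for its trace and norm, and we apply these also to objects pulled back from $X$. Define
$$
L~:=~\Nm(K_X)\otimes(\det\cA)^{-(n+1)}. \leqno{(2.1)}
$$
Let $\Delta\subset\cH$ be the reduced locus of the ideals $\mathfrak m_x^2$, $x\in X$. The subspace defined by the $m$-th power of the ideal of $\Delta$ is denoted by $m\Delta$.

For a chart $(U,z)$ put $dz=dz^1\wedge\dots\wedge dz^n$ and
$$
t_z~:=~(1\wedge z^1\wedge\dots\wedge z^n)^{n+1}\otimes\Nm(dz)^{-1}.
\leqno{(2.2)}
$$
This is a section of $L^{-1}$ over the open set of subspaces contained in $U$. It is invertible on the open set $\cH_z$ where $1,z^1,\dots,z^n$ is a basis of $\cA$. This set contains $\mathfrak m_x^2$ for all $x\in U$. On $\cH_z$ put $s_z=t_z^{-1}$.

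Repeated upper and lower indices $i,j,k,l$ are summed from $1$ to $n$. For $n\geq 2$ let $\cS\subset\Sym^2\Omega_X\otimes T_X$ be the bundle of tensors $\gamma^k_{ij}$ with $\gamma^j_{ij}=0$. The {\it Schwarzian derivative} $S(w,z)$ of two charts is the section of $\cS$ given in the chart $z$ by the trace-free part of
$$
\frac{\partial z^k}{\partial w^l}\,
\frac{\partial^2w^l}{\partial z^i\partial z^j}
$$
(see \cite{Gu}, \cite{MM}). For $n=1$ let $\cS=K_X^2$ and $S(w,z)=\bigl(w'''/w'-\frac32(w''/w')^2\bigr)(dz)^2$.

The following theorem obtains both Schwarzians from one formula.

\head{Theorem 2.3.} {\it There is a canonical isomorphism $\gamma\mapsto\langle\gamma\rangle$ from $\cS$ onto the conormal sheaf of $\Delta\cong X$ in $\cH$ such that, for any two charts,
$$
s_w~=~s_z\,\bigl(1+\langle S(w,z)\rangle\bigr)\qquad\hbox{on }2\Delta .
\leqno{(2.4)}
$$
In particular the $s_z$ define a canonical trivialisation of $L|\Delta$.}

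\head{Proof.} We use the standard description of $\cH_z$ by multiplication tables (compare \cite{Po}, Sections 4 and 8). Put $\mu^i=\tr(z^i)/(n+1)$ and $u^i=z^i-\mu^i$, and write in $\cA$
$$
u^iu^j~=~c^{ij}_ku^k+e^{ij}. \leqno{(2.5)}
$$
The functions $(\mu,c,e)$ identify $\cH_z$ with an open part of the affine scheme defined by the following conditions: $c$ and $e$ are symmetric in $i,j$, the traces $\tr(u^i)=c^{ij}_j$ vanish, and (2.5) is associative. The locus $\Delta$ is $c=e=0$.

For $n=1$ we have $c=0$ and no condition on $e$, so $e$ is a basis of the conormal sheaf. For $n\geq 2$, associativity reads $e^{ij}u^k=e^{ik}u^j$ modulo terms quadratic in $(c,e)$. This is equivalent to $e=0$. So the conormal sheaf is generated by the $c^{ij}_k$, subject only to symmetry and $c^{ij}_j=0$. We therefore get an isomorphism over $U$ by setting
$$
\langle\gamma\rangle=-\frac{n+1}{2}\,\gamma^k_{ij}c^{ij}_k\quad(n\geq2),
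\qquad
\langle\gamma\,(dz)^2\rangle=\frac23\,\gamma\, e\quad(n=1).
$$

Let $w$ be a second chart and $J=\det(\partial w/\partial z)$. Let $\Lambda$ be the determinant of $1,w^1,\dots,w^n$ in the basis $1,u^1,\dots,u^n$. Then $s_w/s_z=\Nm(J)\Lambda^{-(n+1)}$. We compute on $2\Delta$, with all derivatives taken in the chart $z$ at the point $\mu$.

Suppose $n\geq 2$. Cubic monomials in $u$ vanish, so a holomorphic function $f$ becomes, in $\cA$,
$$
f~=~f(\mu)+\bigl(f_k+\tfrac12f_{ij}c^{ij}_k\bigr)u^k,
\qquad\hbox{whence}\qquad \tr f=(n+1)f(\mu). \leqno{(2.6)}
$$
Thus $\mu$ defines a retraction $2\Delta\to X$ independent of the chart. Applying (2.6) to two components of $w$ and multiplying, we see that $c$ transforms as a tensor. Hence $\langle\ \rangle$ is independent of the chart. Further, $\Nm(J)=\exp\tr\log J=J(\mu)^{n+1}$, and
$$
\Lambda~=~\det\bigl(w^l_k+\tfrac12w^l_{ij}c^{ij}_k\bigr)
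~=~J(\mu)\Bigl(1+\frac12\,\frac{\partial z^k}{\partial w^l}\,w^l_{ij}\,c^{ij}_k\Bigr).
$$
Since $c$ is trace-free, this gives (2.4).

Suppose $n=1$. Then $u^2=e$ and $e^2=0$, so $f$ becomes $(f+\frac12f''e)+(f'+\frac16f'''e)u$. Changing to the chart $w$ multiplies $e$ by $(w')^2$, so again $\langle\ \rangle$ is independent of the chart. We have
$$
\Lambda=w'+\tfrac16w'''e,\qquad
\Nm(J)=(w')^2+\bigl(w'w'''-(w'')^2\bigr)e .
$$
Hence $s_w/s_z=1+\bigl(\frac23w'''/w'-(w''/w')^2\bigr)e$, which is (2.4).\done

For projective changes of chart there is an exact identity.

\head{Lemma 2.7.} {\it If $w=g\circ z$ with $g\in{\rm PGL}(n+1,\C)$, then $t_w=t_z$. The same holds when $g$ and $z$ depend holomorphically on parameters.}

\head{Proof.} Write $w^i=\ell_i/\ell_0$, where $\ell_0,\dots,\ell_n$ are obtained from $1,z^1,\dots,z^n$ by a matrix of determinant $1$. Then $dw=\ell_0^{-(n+1)}dz$, and
$$
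1\wedge w^1\wedge\dots\wedge w^n~=~\Nm(\ell_0)^{-1}\;1\wedge z^1\wedge\dots\wedge z^n .
$$
The two factors cancel in (2.2).\done

\section{Projective connections and the line bundle $L$}

A {\it projective connection} $\Pi$ on $X$ (\cite{Gu}, \cite{KO}) assigns to each chart $(U,z)$ a section $\Pi_z\in H^0(U,\cS)$, in such a way that on overlaps
$$
\Pi_z~=~\Pi_w+S(w,z). \leqno{(3.1)}
$$
These are also called holomorphic normal projective connections. A projective structure gives the connection which vanishes in its charts. Connections obtained in this way are called {\it flat}. For $n=1$ all of them are flat.

\head{Theorem 3.2.} {\it Let $X$ be a connected complex manifold of any dimension. Let $\mathcal P$ be the set of projective connections on $X$, and let $\mathcal Q$ be the set of trivialisations of $L|2\Delta$ extending the canonical trivialisation of $L|\Delta$. The formula
$$
F(\Pi)~=~s_z\,\bigl(1+\langle\Pi_z\rangle\bigr)
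$$
defines a canonical bijection $F:\mathcal P\to\mathcal Q$. When these sets are nonempty, $F$ is an isomorphism of affine spaces for $H^0(X,\cS)$.}

\head{Proof.} By Theorem 2.3, over a chart every trivialisation of $L|2\Delta$ extending the canonical one has the form $s_z(1+\langle\Pi_z\rangle)$ for a unique section $\Pi_z$ of $\cS$. By (2.4),
$$
s_w\bigl(1+\langle\Pi_w\rangle\bigr)~=~s_z\bigl(1+\langle\Pi_w+S(w,z)\rangle\bigr).
$$
So these local trivialisations agree on overlaps exactly when (3.1) holds. Finally, $F(\Pi+\gamma)=F(\Pi)(1+\langle\gamma\rangle)$ for $\gamma\in H^0(X,\cS)$.\done

\head{Remark 3.3.} For $n=1$, the space $\cH$ is the symmetric square of $X$. The pullback of $L$ to $X\times X$ is the line bundle of \cite{BR1}. The section $s_z$ pulls back to $dz_1\,dz_2/(z_1-z_2)^2$, and $e$ pulls back to $(z_1-z_2)^2/4$. Thus $\langle\gamma\,(dz)^2\rangle$ becomes $\gamma\cdot(z_1-z_2)^2/6$. Pulling back and reducing modulo $(z_1-z_2)^3$ therefore turns Theorem 3.2 into Theorem 3.2 of \cite{BR1}, including the factor $1/6$ of Lemma 3.6 there.

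\section{Projective structures and the Pl\"ucker relation}

On any power of $X$, let $I$ denote the ideal of the small diagonal. Near the small diagonal of $X^{n+1}$ there is a line bundle
$$
N~=~K_X^{-1/(n+1)}\boxtimes\dots\boxtimes K_X^{-1/(n+1)} .
$$
No global root is needed. Two local roots are locally isomorphic, uniquely up to an $(n+1)$-th root of unity, and this acts trivially on $N$.

For a row of functions $\phi=(\phi_0,\dots,\phi_n)$, write $\bigwedge\phi=\phi_0\wedge\dots\wedge\phi_n$ for the function $\det(\phi_a(x_b))$ of the points $x_0,\dots,x_n$. A chart $z$ gives the local section
$$
\om_z~=~(1\wedge z^1\wedge\dots\wedge z^n)\,\prod_{a=0}^n dz(x_a)^{-1/(n+1)}
$$
of $N$. At distinct points, $\om_z^{n+1}$ is the pullback of $t_z$. For sections $\om,\eta$ of $N$ define, on $X^{2n+2}$,
$$
P(\om,\eta)=\sum_{a=0}^{n+1}(-1)^a\,\om(x_0,\dots,\widehat{x_a},\dots,x_{n+1})\,
\eta(x_a,y_1,\dots,y_n).
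$$
The classical Pl\"ucker relation is $P(\bigwedge\phi,\bigwedge\phi)=0$.

\head{Definition 4.1.} A {\it Pl\"ucker kernel of order $k\geq0$} is an alternating section $\om$ of $N/I^{n+k+1}N$ such that $\om\equiv\om_z$ mod $I^{n+1}$ in every chart, and $P(\om,\om)\equiv0$ mod $I^{2n+k+1}$.
\medskip

The last condition makes sense because $\om\in I^n$. We check below that the $\om_z$, for $z$ in a projective atlas, glue to a Pl\"ucker kernel of each order.

\head{Theorem 4.2.} {\it Let $k\geq2$ if $n\neq2$, and let $k\geq3$ if $n=2$. Then the resulting map from projective structures on $X$ to Pl\"ucker kernels of order $k$ is a bijection. For every smaller $k$ it fails to be a bijection for $X=\C^n$.}
\medskip

We work in a chart $z$ and trivialise $N$ by $dz$. We introduce an auxiliary point $x$ and write $d_x$ for the differential in $x$. For a function $h$ of a point $y$, put $u=y-x$ and
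$$
\ep_0h=h(x),\qquad \ep_ih=\frac{\partial h}{\partial y^i}(x).
$$
Indices $a,b$ run from $0$ to $n$, and $i,j,l$ from $1$ to $n$. Call a row $f(x;y)$ of holomorphic functions {\it normalised} if $\ep_bf_a=\delta_{ab}$, that is, if $f\equiv(1,u)$ mod $I^2$. Two elementary facts will be used repeatedly.

\begin{itemize}
\item[(a)] If $h$ is a function of $x$ and of further points $y,\dots$, and $d_xh\in I^r$, then $h\equiv h|_{x=y}$ mod $I^{r+1}$.
\item[(b)] Let $f$ be normalised, $h_0\in I^r$ and $h_i\in I^{r+1}$. Replacing one or more of the $f_a$ in $\bigwedge f$ by the corresponding $h_a$ gives an element of $I^{n+r}$.
\end{itemize}

For a second chart $w$ with Jacobian $J$, we have $\om_w=\bigwedge\phi$ with $\phi=J^{-1/(n+1)}(1,w)$. The Wronskian matrix $G_w=(\ep_b\phi_a)$ has determinant $\phi_0^{n+1}J=1$. Hence
$$
\om_w=\textstyle\bigwedge f\quad\hbox{for the normalised row}\quad
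f=\phi(y)G_w(x)^{-1}. \leqno{(4.3)}
$$
By (b), $\om_w\equiv\om_z$ mod $I^{n+1}$. If $w$ is a projective function of $z$, then $\phi$ is affine, so $f=(1,u)$ and $\om_w=\om_z$. Thus the map in Theorem 4.2 is defined. To invert it we need two lemmas.

\head{Lemma 4.4.} {\it A Pl\"ucker kernel $\om$ of order $k$ is locally congruent modulo $I^{n+k+1}$ to $\bigwedge f$, for some normalised row $f$.}

\head{Proof.} Represent $\om$ by an alternating holomorphic function. Define $f_a(x;y)$ by applying $\ep_b$ to $\om$ in the variable $x_b$ for every $b\neq a$, and then putting $x_a=y$. The row $f$ is normalised, because $\om$ is alternating and congruent to $\om_z$ modulo $I^{n+1}$.

Fix $x$ and expand $\eta=\om-\bigwedge f$ at $(x,\dots,x)$. By construction, $\eta$ is killed by applying any $n$ of the $\ep_b$ to $n$ of its variables. The same then holds for each homogeneous component of $\eta$. Suppose the lowest nonzero component $\eta'$ has degree $n+r$ with $1\leq r\leq k$. The lowest component of $\bigwedge f$ is $\om'=1\wedge u^1\wedge\dots\wedge u^n$. The part of $P(\om,\om)$ of degree $2n+r$ gives
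$$
P(\om',\eta')+P(\eta',\om')=0 .
$$
Apply $n$ distinct $\ep_b$ in the variables $y_1,\dots,y_n$. The first term disappears, and we obtain $v\wedge\eta'=0$ for each $v\in\{1,u^1,\dots,u^n\}$. These are identities in the exterior algebra of the vector space $\C[u]$. They force $\eta'$ to be a constant multiple of $\om'$, contradicting its degree. So $\eta$ vanishes to order $n+k+1$, for every $x$.\done

For a normalised row $f$, write
$$
d_xf=fA+g,\qquad A^b_a=\ep_b(d_xf_a),\qquad g\in I^2 .
$$
Thus $A$ is a matrix of $1$-forms in $x$. Differentiating $\ep_bf_a=\delta_{ab}$ gives
$$
A^0_0=0,\qquad A^0_i=-dx^i,\qquad
A^j_a=-\frac{\partial^2f_a}{\partial y^j\partial y^l}(x;x)\,dx^l .
\leqno{(4.5)}
$$
We recover $f_a$ from $\bigwedge f$ by applying the $\ep_b$ with $b\neq a$. Hence $\bigwedge f$ modulo $I^{n+2}$ determines the $A^j_i$, and $\bigwedge f$ modulo $I^{n+3}$ determines all of $A$. For the row in (4.3) we have $A=-dG_w\,G_w^{-1}$, so in that case the curvature $R=dA+A\wedge A$ vanishes.

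\head{Lemma 4.6.} {\it Let $f$ be normalised and $k\geq1$. Then $d_x\bigwedge f\in I^{n+k}$ if and only if $\tr A=0$, $g_0\in I^k$ and $g_i\in I^{k+1}$ for $i\geq1$.}

\head{Proof.} We have
$$
d_x{\textstyle\bigwedge f}=(\tr A){\textstyle\bigwedge f}+
\sum_a f_0\wedge\dots\wedge g_a\wedge\dots\wedge f_n .
$$
The conditions are sufficient by (b). Conversely, applying all the $\ep_b$ takes $n$ derivatives and gives $\tr A=0$. Applying the $\ep_b$ with $b\neq a$ then gives $g_a$. This takes $n$ derivatives if $a=0$, and $n-1$ derivatives otherwise.\done

\proofof{Theorem 4.2} Let $\om$ be a Pl\"ucker kernel of order $k$ in the stated range, and choose $f$ by Lemma 4.4. Since $\om$ does not depend on $x$, the conditions of Lemma 4.6 hold.

We first show that $R=0$. Differentiating $d_xf=fA+g$ gives $fR+g\wedge A+d_xg=0$, and therefore
$$
R^b_a=-\ep_b(d_xg_a). \leqno{(4.7)}
$$
So $R^0_a=0$ always, and the whole column $a$ of $R$ vanishes if $g_a\in I^3$. This settles the case $k\geq3$. For $k=2$ only the entries $R^j_0$ remain. The $(j,i)$ entry of the Bianchi identity $dR=R\wedge A-A\wedge R$ then says that $R^j_0\wedge dx^i=0$ for all $i$. This forces $R^j_0=0$ when $n\geq3$. For $n=1$ every $2$-form is zero.

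Hence near any given point we can solve $dG=-AG$, with $G=1$ at that point. As $\tr A=0$, we have $\det G=1$. Let $\phi$ be the row of $G$ with index $0$. By (4.5), $G$ is the Wronskian matrix of $\phi$. So $w=(\phi_i/\phi_0)$ is a chart with $\phi_0^{n+1}J=1$, and $\om_w=\bigwedge\phi$.

The row $h=f-\phi(y)G(x)^{-1}$ vanishes for $x=y$ and satisfies
$$
d_xh=hA+g .
$$
Since $g\in I^k$, repeated use of (a) gives $h\in I^{k+1}$. Since $g_i\in I^{k+1}$, one more use gives $h_i\in I^{k+2}$. By (b) and (4.3), $\om\equiv\om_w$ mod $I^{n+k+1}$.

Thus the charts $w$ with $\om_w\equiv\om$ cover $X$. Let $z$ and $w$ be two of them, and compute in the chart $z$. Since $k\geq2$, the kernels $\om_z$ and $\om_w$ give the same matrix $A$. So $G_z^{-1}G_w$ is locally constant. It follows that $J^{-1/(n+1)}(1,w)$ is locally affine in $z$, and the transition map is projective. Hence $\om$ comes from exactly one projective structure.

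It remains to treat the smaller values of $k$, with $X=\C^n$. If $k=0$, or if $n=k=1$, there is only one kernel. But $\C^n$ has more than one projective structure, as the local charts $(\exp z^1,z^2,\dots,z^n)$ show.

For the other cases let $n\geq 2$, let $\chi$ be a function of $x$, and put $\chi_2=\partial\chi/\partial x^2$. Consider the normalised row
$$
f_0=1-\tfrac12\chi_2(u^1)^2,\qquad f_1=u^1-\tfrac16\chi_2(u^1)^3,\qquad
f_2=u^2+\tfrac12\chi\,(u^1)^2,
$$
with $f_i=u^i$ for $i\geq3$. Apart from the $A^0_i$, the only entries of $A$ that can be nonzero are $A^1_0=\chi_2\,dx^1$ and $A^1_2=-\chi\,dx^1$. Whenever the conditions of Lemma 4.6 hold, (a) shows that $\om=(\bigwedge f)|_{x=x_0}$ is congruent to $\bigwedge f$ modulo $I^{n+k+1}$. It is then a Pl\"ucker kernel of order $k$. For $k=1$ the conditions hold for every $\chi$.

For $n\geq3$ let $\chi$ be the coordinate $x^3$, and let $k=1$. Whatever the entries $A^j_0$ are replaced by, we have
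$$
R^1_2=-dx^3\wedge dx^1-A^1_0\wedge dx^2\neq0 .
$$
So $\om$ does not come from a projective structure.

For $n=2$ take $\chi=(x^2)^2$. Then
$$
g_1=-\tfrac13(u^1)^3dx^2,\qquad g_2=-\tfrac16\chi\chi_2(u^1)^3dx^1 .
$$
So $\om$ is a Pl\"ucker kernel of order $2$, and $R^j_i=0$ by (4.7). On the other hand $R^1_0=2\,dx^2\wedge dx^1\neq0$. Given the $A^j_i$, the equations $R^j_i=0$ determine the forms $A^j_0\wedge dx^i$, and hence the $A^j_0$. Therefore neither $\om$ nor its truncation to order $1$ comes from a projective structure.\done

\head{Remark 4.8.} For $n=1$ and $k=2$, the section $\om^{-2}$ is the trivialisation attached to the projective structure in \cite{BR1}. In that case the Pl\"ucker condition is automatic, because the Schwarzian equation can always be solved locally.

\section{Trivialisability of $L$ near $\Delta$}

Let $Y\subset\cH$ be the closed set of subspaces supported at one point. It contains $\Delta$.

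\head{Theorem 5.1.} {\it A projective connection $\Pi$ determines canonically a germ $t_\Pi$, along $Y$, of a holomorphic section of $L^{-1}$, with $t_\Pi^{-1}|2\Delta=F(\Pi)$. Consequently the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has a projective connection;
\item[(ii)] $L$ is trivial on an analytic neighborhood of $\Delta$;
\item[(iii)] $L$ is trivial on $2\Delta$.
\end{itemize}}

\head{Proof.} For $n=1$, the $t_z$ of the projective charts glue by Lemma 2.7, and (i) always holds. Let $n\geq2$. We shall average over the classical projective normal coordinates, whose construction we recall.

In a chart $z$, let $\nabla$ be the torsion-free connection with Christoffel symbols $\Pi_z$. It preserves $dz$. By (3.1), different charts give projectively equivalent connections, which have the same unparametrised geodesics. The operator
$$
D\phi=\nabla\nabla\phi+\frac{1}{n-1}\Ric(\nabla)\,\phi
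$$
on local sections of $K_X^{-1/(n+1)}$ is invariant under projective equivalence (\cite{BEG}, Section 3). Hence it is independent of the chart.

Let $V_x$ be the space of germs $\phi$ at $x$ such that $D\phi(\dot\sigma,\dot\sigma)=0$ along every geodesic $\sigma$ issuing from $x$. Along $\sigma(\tau)=\exp_x(\tau v)$ this is the equation
$$
\psi''+\frac{1}{n-1}\Ric(\dot\sigma,\dot\sigma)\,\psi=0 .
$$
Given a $1$-jet $(\lambda,\xi)$ at $x$, let $\psi_v$ be the solution with $\psi_v(0)=\lambda$ and $\psi_v'(0)=\xi(v)$. Then $\psi_{\tau v}(1)=\psi_v(\tau)$. So the formula $\phi(\exp_xv)=\psi_v(1)$ defines the unique element of $V_x$ with this $1$-jet.

Thus $V_x$ has a unique basis $f(x;\cdot)$ that is normalised in the sense of Section 4, and $f$ is holomorphic in both variables. Put $w_x=(f_i/f_0)$. This is a chart near $x$. Changing $z$ changes $w_x$ by a projective transformation depending holomorphically on $x$. Since $Df_l$ vanishes at $x$, the second derivatives of $w_x$ at $x$ are the components of $\Pi_z(x)$. Its first derivative at $x$ is the identity, so $S(w_x,z)(x)=\Pi_z(x)$.

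By Lemma 2.7, $T(x,Z)=t_{w_x}(Z)$ is a well-defined germ, along $\pi^{-1}(Y)$, of a section of the pullback of $L^{-1}$ to $X\times\cH$. As $\pi$ is finite, we may define
$$
t_\Pi~=~\frac1{n+1}\tr\,(T|\cZ)
$$
near $Y$. On $X\times2\Delta$, formula (2.4) gives $T=t_z(1-\langle S(w_x,z)\rangle)$. By (2.6), the normalised trace substitutes $\mu$ for $x$. Hence $t_\Pi=t_z(1-\langle\Pi_z\rangle)=F(\Pi)^{-1}$ on $2\Delta$.

This proves that (i) implies (ii), and (ii) clearly implies (iii). Any trivialisation of $L|2\Delta$ can be made canonical on $\Delta$ by multiplying it by a unit pulled back through the retraction $2\Delta\to X$. So (iii) implies (i) by Theorem 3.2.\done

We turn to the Zariski topology. Local injectivity below refers to the classical topology. A ball quotient is a compact manifold whose universal cover is the unit ball of $\C^n$.

\head{Theorem 5.2.} {\it Let $X$ be a projective manifold. Then $L$ is trivial on a Zariski neighborhood of $\Delta$ if and only if $X$ is $\PP^n$, an abelian variety, or a ball quotient whose Albanese map $\alpha:X\to\Alb X$ is locally injective.

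In these cases, for every projective connection $\Pi$ and every $m$, there is an algebraic trivialisation of $L$ near $\Delta$ which agrees with $t_\Pi^{-1}$ on $m\Delta$.}
\medskip

The necessity rests on the following lemma.

\head{Lemma 5.3.} {\it Let $X$ be projective with $n\geq2$, and suppose $L$ is trivial on a Zariski neighborhood $W$ of $\Delta$. Let $p,q:C\to X$ be morphisms from a smooth connected projective curve, with $\alpha p=\alpha q$ and $p(c_0)=q(c_0)$ for some $c_0\in C$. If $p^*\Omega_X$ is nef and $\deg p^*K_X\leq\deg q^*K_X$, then $p=q$.}

\head{Proof.} Let $\rho$ be the natural map to $\cH$ from the set of tuples of distinct points in $X^{n+1}$. Then $\rho^*L$ is the canonical bundle of that set.

Take a point $y$ in a chart, a basis $v_1,\dots,v_n$ of $\C^n$, and a small $\tau\in\C^n$. Write points as $y+\sum\lambda_iv_i$. The equations
$$
\lambda_i\lambda_j=0\quad(i\neq j),\qquad \lambda_i^2=\tau_i\lambda_i
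$$
define a flat family of subspaces of length $n+1$. Its member at $\tau=0$ is $\mathfrak m_y^2$. When all $\tau_i\neq0$, its member is $\rho(y,y+\tau_1v_1,\dots,y+\tau_nv_n)$.

In particular $\rho^{-1}(W)$ is nonempty. So a trivialisation $s$ of $L|W$ gives a nonzero rational section $\rho^*s$ of $K_{X^{n+1}}$. Let $E$ be the support of its divisor. Then $E$ is invariant under permutations and is disjoint from $\rho^{-1}(W)$.

Let $\Theta$ be a local equation of $E$. On the above family, near $\tau=0$, it has no zeros outside $\tau_1\cdots\tau_n=0$. It is therefore a monomial in $\tau$ times a unit. The exponents are locally constant in $(y,v)$, hence constant, and by symmetry they are all equal:
$$
\Theta(y,y+\tau_1v_1,\dots,y+\tau_nv_n)=(\tau_1\cdots\tau_n)^\nu\cdot\hbox{unit}.
\leqno{(5.4)}
$$
Here $\nu>0$. Otherwise $\rho^*s$ would be holomorphic near the small diagonal. But along the family $s$ is a unit times $s_z$, and $s_z$ has the pole $(\tau_1\cdots\tau_n)^{-(n+1)}$.

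Expand $\Theta(y,y+v_1,\dots,y+v_n)$ into components homogeneous in each $v_i$. By (5.4), each component has degree at least $\nu$ in every $v_i$. By symmetry and the irreducibility of the pairwise diagonals, $E$ has multiplicity at least $\nu$ along each of them. The component of multidegree $(\nu,\dots,\nu)$ has no zero at a basis. As the determinant is irreducible, this component is
$$
\theta(y)\det(v_1,\dots,v_n)^\nu \leqno{(5.5)}
$$
with $\theta$ nowhere zero. It is the leading term, along the small diagonal, of the canonical section of $\cO(E)$. So $\nu$ is independent of the chart, and $\cO(E)$ restricts to $K_X^{-\nu}$ on the small diagonal.

Now define $\iota:X\times X\to X^{n+1}$ by $\iota(y,y')=(y,y',y,\dots,y)$. Each component of $\Theta(y,y',y+v_2,\dots,y+v_n)$ has degree at least $\nu$ in every $v_i$. Hence the part $\Phi$ of total degree $(n-1)\nu$ is a globally defined polynomial in $v_2,\dots,v_n\in T_yX$, with values in $\iota^*\cO(E)$.

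The polynomial $\Phi$ has degree $\nu$ in each $v_i$, and it vanishes to order $\nu$ on $v_i=v_j$ for $i\neq j$. After the substitution $v_i\mapsto v_i+v_j$, therefore, only its part of degree $\nu$ in $v_i$ survives, and that part is $\Phi$ itself. By homogeneity $\Phi$ is invariant under all elementary transformations, hence under ${\rm SL}(n-1)$. By the first fundamental theorem of invariant theory, it is a form of degree $\nu$ in $v_2\wedge\dots\wedge v_n$. Since $\Omega_X^{n-1}=T_X\otimes K_X$, we obtain
$$
\Phi\in H^0\bigl(X\times X,\ \iota^*\cO(E)\otimes
{\rm pr}_1^*(K_X^\nu\otimes\Sym^\nu T_X)\bigr).
$$
By (5.5), $\Phi(y,y+v_1)=\theta(y)\det(v_1,\cdot\,)^\nu+O(|v_1|^{\nu+1})$. So $\Phi$ vanishes on the diagonal of $X\times X$, and has no other zeros near it.

Suppose $p\neq q$. Pulling back $\Phi$ by $(p,q)$ gives a nonzero homomorphism
$$
\Sym^\nu p^*\Omega_X\longrightarrow M(-c_0),\qquad
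M=(p,q,p,\dots,p)^*\cO(E)\otimes p^*K_X^\nu . \leqno{(5.6)}
$$
By symmetry and the K\"unneth formula, the rational cohomology class of $E$ is $\sum_a{\rm pr}_a^*\beta+\beta'$. Here $\beta\in H^2(X,\mathbb Q)$, and $\beta'$ is a sum of products of classes of degree one. Since $\alpha p=\alpha q$, the maps $p^*$ and $q^*$ agree on $H^1(X,\mathbb Q)$. Consequently
\begin{align*}
(n+1)\deg\,(p,q,p,\dots,p)^*\cO(E)
&=n\deg\,(p,\dots,p)^*\cO(E)+\deg\,(q,\dots,q)^*\cO(E)\\
&=-\nu\,(n\deg p^*K_X+\deg q^*K_X).
\end{align*}
Thus $(n+1)\deg M=\nu(\deg p^*K_X-\deg q^*K_X)\leq0$. By (5.6), the nef bundle $\Sym^\nu p^*\Omega_X$ has a quotient of negative degree, a contradiction.\done

\proofof{Theorem 5.2} We begin with sufficiency. All the manifolds listed have a projective structure. On $\PP^n$ the standard projective connection is the only one (see \cite{BD}). By Lemma 2.7, the $t_z$ for the affine charts on complements of hyperplanes glue to a global algebraic section of $L^{-1}$. Its germ along $Y$ is $t_\Pi$, because in such a chart $V_x$ consists of the affine functions.

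In the other cases $\alpha$ is locally injective. Let $Q$ be the quotient of $(\Alb X)^{n+1}$ by diagonal translations and permutations, and let $o\in Q$ be the image of the diagonal. The Hilbert--Chow morphism and $\alpha$ give a projective morphism $\varphi:\cH\to Q$. The fibre $\varphi^{-1}(o)$ consists of the subschemes whose support is mapped by $\alpha$ to one point. By local injectivity, $Y$ is open and closed in this fibre.

Extend $t_\Pi$ by zero near the rest of the fibre. This gives an element of the stalk at $o$ of the analytic direct image of $L^{-1}$. Proper direct images of coherent sheaves commute with analytification (\cite{SGA}, Expos\'e XII, 4.2). Hence
$$
t_\Pi=\sum_r\varphi^*(h_r)\,t_r ,
$$
where the $h_r$ are holomorphic germs at $o$ and the $t_r$ are algebraic sections of $L^{-1}$ near the fibre. Replace each $h_r$ by an algebraic germ congruent to it modulo $\mathfrak m_o^m$. Since $\Delta$ is reduced and maps to $o$, the sum is unchanged on $m\Delta$. Its inverse is the required trivialisation.

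We now prove necessity. Every curve is in the list, so let $n\geq2$ and $X\not\cong\PP^n$. By Theorem 5.1, $X$ has a projective connection. We use two known results.

\begin{itemize}
\item If a projective manifold other than $\PP^n$ has a projective connection, its canonical bundle is nef. If that bundle is also big, the manifold is a ball quotient (\cite{JR}, Theorem 3.1, which uses \cite{KO}).
\item If a projective manifold has a finite morphism to an abelian variety, it has a finite \'etale cover $X_1\times X_2$ with $X_1$ abelian and $X_2$ of general type (\cite{Ka}, Theorem 13).
\end{itemize}

Suppose $\alpha$ contracts a curve. Let $q$ be the normalisation of that curve and $p$ a constant map to one of its points. As $K_X$ is nef, this contradicts Lemma 5.3. So $\alpha$ is finite, and $X$ has a cover $X_1\times X_2$ as above.

Suppose both factors have positive dimension. Use product charts which differ by translations on $X_1$, with $z^1$ a coordinate on $X_1$. For an index $j$ belonging to $X_2$,
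$$
S(w,z)^1_{1j}=-\frac1{n+1}\,\frac{\partial\log J}{\partial z^j}.
$$
By (3.1), the components $\Pi^1_{1j}$, restricted to a copy of $X_2$, define a holomorphic connection on $K_{X_2}$. So $K_{X_2}$ is numerically trivial, which is absurd.

If $X_2$ is a point, then $K_X$ is numerically trivial and $\alpha(X)$ is a translate of an abelian subvariety. So $\alpha$ is finite and surjective, with numerically trivial ramification divisor. Hence $\alpha$ is \'etale and $X$ is abelian.

If $X_1$ is a point, then $X$ is a ball quotient, and $\Omega_X$ is ample by the curvature of the Bergman metric. Suppose $\alpha$ is not injective on any neighborhood of some point $x$. Then $X\times_{\Alb X}X$ contains an irreducible curve through $(x,x)$ that is not contained in the diagonal. Let $p,q$ be the two projections from its normalisation, ordered so that $\deg p^*K_X\leq\deg q^*K_X$. This contradicts Lemma 5.3.\done

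\head{Remark 5.7.} Both possibilities occur for ball quotients. A fake projective plane has trivial Albanese variety, so $L$ is trivial on an analytic neighborhood of $\Delta$ but on no Zariski neighborhood. On the other hand, by a result of Eyssidieux (see \cite{LP}), there are compact ball quotients of every dimension whose Albanese map is an immersion.

\section{Smooth schemes over an arbitrary base}

Section 2 uses division by $n+1$. For $n\geq2$ this can be avoided by prescribing the centre of the subscheme.

Let $X\to B$ be a smooth morphism of schemes of relative dimension $n\geq2$. Let $\Omega$, $T$ and $K$ be its relative cotangent, tangent and canonical bundles. Charts are now \'etale coordinates on open subsets of $X$. Regard $\cO_{X\times_BX}/I^3$ as an $\cO_X$-algebra through the first factor, and put $u=z(y)-z(x)$. For a second chart $w$ write
$$
w(y)-w(x)=\frac{\partial w}{\partial z}(x)\,\bigl(u+\Gamma_{w,z}(u)\bigr),
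\qquad \Gamma_{w,z}\in\Sym^2\Omega\otimes T .
$$
The $2$-jets of projective transformations tangent to the identity are the maps $u\mapsto u+\ell(u)u$ with $\ell\in\Omega$. Let $\overline\cS$ be the quotient of $\Sym^2\Omega\otimes T$ by these tensors $\ell(u)u$. A {\it projective connection} on $X/B$ is a family of sections $\Pi_z$ of $\overline\cS$ with $\Pi_z=\Pi_w+\Gamma_{w,z}$ in $\overline\cS$. Over $\C$ this is (3.1), through the isomorphism $\cS\to\overline\cS$ that sends $\gamma$ to $\frac12\gamma^k_{ij}u^iu^j\otimes\partial_k$.

Let $\cH'\to X$ be the relative Hilbert scheme of those quotient algebras $\cA$ of $\cO_{X\times_BX}/I^3$ which are locally free of rank $n+1$ and on which $I$ acts with trace zero. The quotient by $I^2$ is a section $\Delta$ of $\cH'$. The line bundle $L'=K\otimes(\det\cA)^{-1}$ on $\cH'$ is canonically trivial on $\Delta$.

\head{Theorem 6.1.} {\it For every scheme $B$, the projective connections on $X/B$ correspond canonically and bijectively to the trivialisations of $L'|2\Delta$ extending the canonical trivialisation of $L'|\Delta$.}

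\head{Proof.} Near $\Delta$, the elements $1,u^1,\dots,u^n$ are a basis of $\cA$, with a symmetric multiplication table (2.5). The equations of $\cH'$ are associativity, $u^iu^ju^k=0$, and $\tr(u^i)=\tr(u^iu^j)=0$. Modulo terms quadratic in $(c,e)$, they say exactly that $e=0$ and $c^{ij}_j=0$. Hence the map $u^iu^j\otimes\partial_k\mapsto c^{ij}_k$ identifies $\overline\cS$ with the conormal sheaf of $\Delta$. This identification is independent of the chart, because cubic monomials vanish and so $c$ transforms as a tensor on $2\Delta$.

Put $s'_z=dz\otimes(1\wedge u^1\wedge\dots\wedge u^n)^{-1}$. On $2\Delta$, substitute $u^iu^j=c^{ij}_ku^k$ into $u+\Gamma_{w,z}(u)$. The determinant of the resulting linear map is $1+\Gamma_{w,z}$, where $\Gamma_{w,z}$ is read in the conormal sheaf. So $s'_w=s'_z(1-\Gamma_{w,z})$.

Over a chart, each trivialisation extending the canonical one is $s'_z(1-\Pi_z)$ for a unique section $\Pi_z$ of $\overline\cS$. These agree on overlaps if and only if $\Pi_z=\Pi_w+\Gamma_{w,z}$.\done

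\end{document}
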